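# A short proof of the Whitehead theorem in Steenrod homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simplified, self-contained proofs of the two theorems by which S. A. Melikhov answered questions of A. Koyama:

- Bijectivity on $\lim$ and $\lim^1$ characterizes pro-isomorphisms between inverse sequences of countable groups, abelian or not.
- Steenrod homotopy groups detect Steenrod homotopy (= strong shape) equivalences between connected finite-dimensional compacta. The original dimension bounds are retained.

Both rest on one diagonal argument about transitive group actions. The Baire theorem, the exact sequences involving $\lim^1$, and the correction of top-dimensional obstructions are not needed.

**Contents**

1. Introduction
   - A. Motivations
   - B. Basic notions
   - C. Comparison with literature
   - D. Synopsis
2. Inverse sequences of groups
3. Homotopy groups

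## 1. Introduction

Steenrod homotopy groups record what can be done with one sphere travelling to infinity in a mapping telescope. A Whitehead theorem has to move infinitely many cells at once, so it needs a uniform version of this information. The uniformity comes from countability, and the purpose of this note is to extract it directly.

### A. Motivations

The first of the three results highlighted in the abstract of Melikhov's memoir [M1] has an algebraic part [M1; Theorem 3.8] and a topological part [M1; Theorem 3.6]. They are Theorems 2.1 and 3.1 below.

In both, the difficulty lies in objects that are not groups: cosets of a non-normal subgroup, and the relative homotopy set $\pi_1(M,P)$. These have no $\lim^1$, and in [M1] they receive a separate treatment. However, they carry transitive group actions, as does every group. It turns out that nothing more is needed, so all cases can be handled together.

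### B. Basic notions

Inverse sequences are indexed by $i\ge0$. All bonding maps and their compositions are denoted by $p$. The limit $\lim S_i$ consists of the *threads*, that is, the sequences with $p(s_{i+1})=s_i$. For groups $G_i$, the pointed set $\lim^1G_i$ is the quotient of $\prod G_i$ by the equivalence relation
$$g\sim g'\iff\text{there is an }x\in\textstyle\prod G_i\text{ with }x_ig'_i=g_i\,p(x_{i+1})\text{ for all }i.$$

A *morphism* $f\colon G\to H$ is a sequence of homomorphisms $G_i\to H_i$, all denoted by $f$, that commute with $p$. It is a *pro-isomorphism* if there are indices $k(0)<k(1)<\dots$ and homomorphisms $u_i\colon H_{k(i+1)}\to G_{k(i)}$ with $u_if=p$ and $fu_i=p$.

Let a pointed compactum $(X,x)$ be the inverse limit of pointed compact polyhedra $X_i$, with $X_0=pt$. The *mapping telescope* $P$ is the union of the mapping cylinders of the bonding maps. It projects onto $[0,\infty)$, and its *tail* over $[i,\infty)$ deformation retracts onto $X_i$. In particular, $P$ is contractible. The basepoints trace out the *base ray* $r\colon[0,\infty)\to P$.

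Let $Q$ be such a telescope for $(Y,y)$. A *Steenrod homotopy class* $(X,x)\rightsquigarrow(Y,y)$ is a proper homotopy class of proper maps $P\to Q$, where maps and homotopies preserve the base ray. The choice of telescopes is immaterial. We require the ray to be preserved with its parametrization. This does not change the set of classes, because the proper self-maps of $[0,\infty)$ form a convex set. Invertible classes are called *Steenrod homotopy equivalences*.

The *Steenrod homotopy set* $\pi_n(X,x)$ consists of the classes of base ray preserving proper maps $S^n\times[0,\infty)\to P$. It can be viewed as an ordinary homotopy set. Let $e(P)$ be the *end space* of $P$ [HR; Ch. 1]. This is the space of proper maps $[0,\infty)\to P$, topologized as a space of paths from $[0,\infty]$ to the one-point compactification of $P$. For a compactum $K$, maps $K\to e(P)$ are the same as proper maps $K\times[0,\infty)\to P$. Thus
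$$\pi_n(X,x)=\pi_n(e(P),r).$$

Beyond these definitions we use only textbook homotopy theory of CW complexes and Freudenthal's theorem [Fr]: *a compactum of dimension $\le m$ is the limit of an inverse sequence of compact polyhedra of dimension $\le m$.*

### C. Comparison with literature

The proofs in [M1] are the closest earlier work, and we know of no other complete ones. The later paper [M2] treats locally compact spaces, under hypotheses that include the triviality of $\pi_0$ and $\pi_1$. Our argument differs from [M1] in two places.

1) In [M1], the six-term and Milnor exact sequences turn the hypotheses into statements about $\lim$ and $\lim^1$. Stabilization of images is then obtained for groups from the Gray–Geoghegan lemma [G], [Ge], by counting cardinalities. For cosets it is obtained by describing $\lim^1$ as an orbit set of a complete ultrametric space and applying the Baire theorem [M1; Lemma 3.7(b)]. Both arguments are replaced here by the first half of the proof of Lemma 2.2. Its diagonal choice is the mechanism behind the Baire theorem, but it is made inside a single countable set. The hypotheses of the lemma are checked directly, by fragments of the usual verifications of those exact sequences (cf. [BK; Ch. IX]).

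2) In the Whitehead theorem, the hypothesis reaches dimension $m+1$, whereas the telescopes have cells of dimension $m+2$. In [M1] these cells produce obstructions, which are cancelled by amending maps already constructed; the result is then checked by means of $2$-homotopies. We avoid this step by using the elementary Lemma 3.3 twice. Its first application yields the missing hypothesis for the second.

The remaining ideas are known. The reduction to kernels and cosets follows [Koy] and [M1]. Lemma 3.3 is the usual cell-by-cell argument of proper homotopy theory (cf. [Si], [FTW], [EH]). Applying it twice amounts to proving first a shape equivalence, as in Morita's Whitehead theorem [Mo], and then a strong shape equivalence, as in Dydak–Segal [DS]. None of these results is assumed below.

### D. Synopsis

*§2. Inverse sequences of groups.* We prove the diagonal lemma (2.2) and apply it to cosets and to kernels. This gives the algebraic theorem (2.1).

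*§3. Homotopy groups.* The same lemma, applied to spaces of disks, shows that relative disks near infinity can be compressed near infinity (3.2). Induction on skeleta (3.3) then gives the Whitehead theorem (3.1), as well as the variant that Koyama asked about.

## 2. Inverse sequences of groups

**Theorem 2.1** (Melikhov). *A morphism $f\colon G\to H$ of inverse sequences of countable groups is a pro-isomorphism if and only if $\lim f$ and $\lim^1f$ are bijections.*

The case where each $f(G_i)$ is normal in $H_i$ is due to Koyama [Koy].

**Lemma 2.2.** *Let $S_i$ be an inverse sequence of countable pointed sets and $H_i$ an inverse sequence of groups. Let each $H_i$ act transitively on $S_i$ on the right, with $p(sh)=p(s)p(h)$. Suppose that*

*(i) for every $h\in\prod H_i$, the system $p(s_{i+1})=s_ih_i$, $i\ge0$, has a solution $s\in\prod S_i$;*

*(ii) the basepoints form the only thread of the $S_i$.*

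*Then for each $k$ there is a $j>k$ such that $p\colon S_j\to S_k$ is trivial.*

*Proof.* Fix $k$. For $i\ge k$, let $H_i$ act on $S_k$ through $p$, and let $T_i$ be the image of $S_i$ in $S_k$. Then $T_i$ is a single $H_i$-orbit, and $T_{i+1}\subset T_i$. Every solution of the system in (i) satisfies
$$s_kh_kh_{k+1}\cdots h_i\in T_{i+1}\quad\text{for all }i\ge k.\tag{$*$}$$

If $T_{i+1}\ne T_i$, then $T_{i+1}$ contains no $H_i$-orbit. So any given point of $S_k$ is sent outside $T_{i+1}$ by some element of $H_i$. Suppose that this happens for infinitely many indices $i_1<i_2<\dots$. List the points of $S_k$ as $t_1,t_2,\dots$, allowing repetitions. Put $h_i=1$ for all other indices, and choose $h_{i_1},h_{i_2},\dots$ successively so that
$$t_nh_kh_{k+1}\cdots h_{i_n}\notin T_{i_n+1}.$$
For this $h$, no point of $S_k$ can serve as $s_k$ in $(*)$, contrary to (i). Hence the $T_i$ stabilize at some subset $S'_k\subset S_k$.

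This holds for every $k$. Taking $j$ large, we see that $S'_{k+1}$ and $S'_k$ are both images of $S_j$, so $p$ maps the former onto the latter. Therefore every point of $S'_k$ lies on a thread. By (ii), $S'_k$ consists of the basepoint alone. ∎

*Proof of Theorem 2.1.* Suppose that $\lim f$ and $\lim^1f$ are bijections. We verify the hypotheses of Lemma 2.2 for two actions.

*Cosets.* Let $H_i$ act on the set $S_i$ of cosets $f(G_i)y$, $y\in H_i$.

(i) Let $h\in\prod H_i$. Since $\lim^1f$ is onto, $y_ih_i=f(g_i)p(y_{i+1})$ for some $g\in\prod G_i$ and $y\in\prod H_i$. Then $s_i=f(G_i)y_i$ is a solution.

(ii) If the cosets $f(G_i)y_i$ form a thread, then $y_i=f(g_i)p(y_{i+1})$ for some $g\in\prod G_i$. Thus $f(g)\sim1$. Hence $g\sim1$, that is, $x_i=g_ip(x_{i+1})$ for some $x\in\prod G_i$. The elements $f(x_i)^{-1}y_i$ now form a thread of the $H_i$. Since $\lim f$ is onto, they lie in $f(G_i)$, and so do the $y_i$.

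*Kernels.* Let $K_i=\ker(f\colon G_i\to H_i)$ act on itself by right multiplication.

(i) Let $h\in\prod K_i$. Since $\lim^1f$ is injective, $x_ih_i=p(x_{i+1})$ for some $x\in\prod G_i$. Then $f(x)$ is a thread, so $f(x)=f(z)$ for some thread $z$ of the $G_i$. The elements $s_i=z_i^{-1}x_i$ lie in $K_i$ and form a solution.

(ii) This is the injectivity of $\lim f$.

By Lemma 2.2, for each $k$ there are $l>j>k$ such that $K_j\to K_k$ is trivial and $p(H_l)\subset f(G_j)$. The homomorphism
$$u\colon H_l\xrightarrow{\ p\ }f(G_j)\cong G_j/K_j\xrightarrow{\ p\ }G_k$$
satisfies $uf=p$ and $fu=p$. Iterating $k\mapsto l$, we see that $f$ is a pro-isomorphism.

The converse is formal. Passing to a subsequence induces natural bijections on $\lim$ and $\lim^1$. For $\lim^1$, one replaces the entries $g_a,\dots,g_{b-1}$ between consecutive retained indices $a<b$ by $g_ap(g_{a+1})\cdots p(g_{b-1})$. This is clearly onto. It is injective because the omitted $x_i$ can be recovered from $x_ig_i'=g_ip(x_{i+1})$ by descending recursion.

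So we may assume that $k(i)=i$. Then $u_ip=u_ifu_{i+1}=pu_{i+1}$, and we have three morphisms
$$(G_{i+1})\xrightarrow{f}(H_{i+1})\xrightarrow{u}(G_i)\xrightarrow{f}(H_i).$$
Both compositions of two consecutive arrows are given by $p$. Since $(p(g_{i+1}))\sim(g_i)$, via $x=g$, they induce on $\lim^1$, as on $\lim$, the inverse of the bijection that omits the $0$th entry. Hence all three arrows induce bijections. ∎

*Remark.* The proof needs only that each $f\colon G_i\to H_i$ has a countable kernel and an image of countable index. The groups themselves may be uncountable.

## 3. Homotopy groups

**Theorem 3.1** (Melikhov). *Let $X$ and $Y$ be connected compacta with $\dim X\le m$ and $\dim Y\le m+1$. Let $f\colon(X,x)\rightsquigarrow(Y,y)$ be a Steenrod homotopy class such that $f_*\colon\pi_n(X,x)\to\pi_n(Y,y)$ is bijective for $0\le n\le m$ and surjective for $n=m+1$. Then $f$ is a Steenrod homotopy equivalence.*

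**Addendum.** *If $\dim Y\le m$, the hypothesis on $\pi_{m+1}$ can be omitted.*

Koyama [Koy] proved the Addendum under additional assumptions and asked whether they are needed. It is Addendum (c) to Theorem 3.6 in [M1]. The separate Addenda (a) and (b) there, which concern one-sided inverses, are neither used nor reproved here.

**The mapping cylinder.** By Freudenthal's theorem, $X=\lim X_i$ and $Y=\lim Y_i$ for pointed compact polyhedra with $\dim X_i\le m$ and $\dim Y_i\le\dim Y$. We keep only the components of the basepoints. We also replace the bonding maps by pointed homotopic cellular ones, with the basepoints as vertices. This preserves the proper homotopy types, rel base rays, of the telescopes $P$ and $Q$, and makes them CW complexes.

Represent $f$ by a proper map $F\colon P\to Q$. Let $Q_i$ be the tail of $Q$ over $[i,\infty)$. Choose $0=k_0<k_1<\dots$ so that $F$ sends the tail over $[k_i,\infty)$ into $Q_i$, and let $P_i$ be the union of that tail with $r([i,\infty))$. Cellular approximation, performed cell by cell rel the base ray, can be made to respect all the inclusions $F(P_i)\subset Q_i$. Such a homotopy is proper, so we may assume that $F$ is cellular.

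Let $M$ be the mapping cylinder of $F$ with each segment $r(t)\times I$ shrunk to a point. Let $M_i\subset M$ be the corresponding cylinder of $P_i\to Q_i$, and let $R$ be the image of $r$. We have the following properties.

1. $M$ and $P$ are contractible locally finite CW complexes, and $\dim M\le m+2$.
2. The subcomplexes $M=M_0\supset M_1\supset\dots$ have empty intersection, and each omits only finitely many cells. Both $M_i$ and $M_i\cap P=P_i$ are connected, and $M_i\cap R=r([i,\infty))$.
3. Each pair $(M_i,P_i)$ is homotopy equivalent to a CW pair of dimension $\le m+1$.

For (3), note that $P_i$ and $M_i$ deformation retract onto $X_{k_i}$ and $Y_i$. So the pair is equivalent to $(C,X_{k_i})$, where $C$ is the mapping cylinder of a cellular map $X_{k_i}\to Y_i$.

**Compression.** An *$n$-disk in* a pair $(A,B)$ is a map $(D^n,\partial D^n)\to(A,B)$. It *compresses* if it is homotopic in $A$, rel $\partial D^n$, to a map into $B$. As usual, a homotopy through maps of pairs suffices. We shall compare two conditions.

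$(E_n)$ Every $n$-disk in $(e(M),e(P))$ compresses, provided that $n=0$ or the image of its boundary meets the path component of $r$ in $e(P)$.

$(C_n)$ For each $i$ there is a $j>i$ such that every $n$-disk in $(M_j,P_j)$ compresses in $(M_i,P_i)$.

*Proof of Theorem 3.1.* There is a proper strong deformation retraction of $M$ onto $Q$ that carries the inclusion $P\subset M$ to $F$. So it suffices to show that $P$ is also a proper strong deformation retract of $M$.

By the hypothesis, $\pi_n(e(P),r)\to\pi_n(e(M),r)$ is bijective for $n\le m$ and surjective for $n=m+1$. Surjectivity on $\pi_0$ is $(E_0)$, and the ordinary exact sequence of the pair $(e(M),e(P))$ gives $(E_n)$ for $1\le n\le m+1$. By Lemma 3.2 below, $(C_n)$ holds for $1\le n\le m+1$. Condition $(C_0)$ holds because each $M_i$ is connected.

By Lemma 3.3 below, there is a proper homotopy $\Phi$, stationary on $P$, that moves $P\cup M^{(m+1)}$ into $P$. We claim that this implies $(C_{m+2})$. Given $i$, by properness there is a $j>i$ such that points starting in $M_j$ stay in $M_i$ during $\Phi$. By (3) and cellular approximation, every $(m+2)$-disk in $(M_j,P_j)$ is homotopic, as a map into this pair, to one with image in $M_j^{(m+1)}$. Then $\Phi$ compresses it in $(M_i,P_i)$, as claimed.

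Now apply Lemma 3.3 again, with $d=m+2\ge\dim M$. This gives the required deformation retraction. ∎

**Lemma 3.2.** *For $n\ge1$, conditions $(E_{n-1})$ and $(E_n)$ imply $(C_n)$.*

*Proof.* If $n=1$, let $(Z_i,W_i)=(M_i,P_i)$. If $n>1$, fix a point $*\in\partial D^{n-1}$. Let $Z_i$ be the space of $(n-1)$-disks in $(M_i,P_i)$ that send $*$ into $R$, and let $W_i\subset Z_i$ consist of those with image in $P_i$. We identify $r(t)$ with the constant disk at this point. The space $W_i$ is path connected: for $n>1$, shrink a disk to the image of $*$ and slide it along $R$.

Let $S_i$ be the set of homotopy classes of paths in $Z_i$ that start anywhere in $W_i$ and end at $r(i)$. The group $H_i=\pi_1(Z_i,r(i))$ acts on $S_i$ on the right. The action is transitive because $W_i$ is path connected. The bonding maps of the $S_i$ and the $H_i$ are given by inclusion, followed by moving the basepoint back along $r$.

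Regard $D^n$ as the cone over $D^{n-1}$. A path in $Z_i$ from $W_i$ to $r(t)$ is then an $n$-disk in $(M_i,P_i)$ that sends the apex to $r(t)$ and, if $n>1$, the segment from $*$ to the apex into $R$. Since $M_i\cap R$ is contractible, we get
$$S_i=\pi_n(M_i,P_i,r(i)).$$
This set is countable, as $M$ is a countable complex. Since the $P_j$ are connected, $(C_n)$ follows from the conclusion of Lemma 2.2. It remains to verify its two hypotheses.

(i) Given $h\in\prod H_i$, let $\omega\colon[0,\infty)\to Z_0$ traverse, during $[i,i+1]$, first a loop in $Z_i$ representing $h_i$ and then $r|_{[i,i+1]}$. Since $\omega([i,\infty))\subset Z_i$, we may view $\omega$ as an $(n-1)$-disk in $(e(M),e(P))$. If $n>1$, it sends $*$ to a proper ray in $R$, which is joined to $r$ by a linear homotopy. So $\omega$ compresses by $(E_{n-1})$.

Read backwards, the compression is a continuous family of paths $\gamma_t$ in $Z_0$ from $W_0$ to $\omega(t)$. By properness, for each $i$ the path $\gamma_t$ lies in $Z_i$ for all large $t$. For such $t\ge i$, let $s_i\in S_i$ be the class of $\gamma_t$ followed by the reverse of $\omega|_{[i,t]}$. Varying $t$ gives a homotopy, so $s_i$ does not depend on $t$. Using the same $t$ for $i$ and $i+1$, we obtain $p(s_{i+1})=s_ih_i$.

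(ii) Let $(s_i)$ be a thread, with representing paths $\gamma_i$. The equality $p(s_{i+1})=s_i$ means that $\gamma_i$ and $\gamma_{i+1}$ are joined by a family $\gamma_t$, $t\in[i,i+1]$, of paths in $Z_i$ from $W_i$ to $r(t)$. Together these families form an $n$-disk $\gamma$ in $(e(M),e(P))$ that sends the apex to $r$. It compresses by $(E_n)$.

By properness, for each $i$ the resulting compression of $\gamma_j$ takes place in $M_i$ once $j$ is large. Hence $s_i=p(s_j)$ is trivial. ∎

**Lemma 3.3.** *If $(C_n)$ holds for all $n\le d$, then the inclusion $P\cup M^{(d)}\subset M$ is properly homotopic, rel $P$, to a map into $P$.*

*Proof.* Pass to a subsequence of the $M_i$ that retains $M_0$, and put $(M_i,P_i)=(M,P)$ for $i<0$. We may then assume that for every integer $i$ and every $n\le d$, each $n$-disk in $(M_i,P_i)$ compresses in $(M_{i-1},P_{i-1})$. For $i\le0$ this holds because $M$ and $P$ are contractible.

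For a cell $\sigma$ of $M$, let $\nu(\sigma)$ be the largest $i$ with $\sigma\subset M_i$. We build the homotopy by induction on skeleta, so that each $n$-cell $\sigma$ moves within $M_{\nu(\sigma)-n-1}$. The cells of $P$ stay fixed.

Let $\sigma$ be an $n$-cell not in $P$, and write $i=\nu(\sigma)-n$. The boundary of $\sigma$ lies in the $(n-1)$-skeleton of $M_{\nu(\sigma)}$, so it has already been moved into $P$ within $M_i$. This homotopy and the characteristic map of $\sigma$ define a map on $D^n\times0\cup\partial D^n\times I$, which is an $n$-disk in $(M_i,P_i)$. Its compression extends it to a map $D^n\times I\to M_{i-1}$ that sends $D^n\times1$ into $P$. This completes the induction.

By (2), for each $i$ all but finitely many cells move within $M_i$. Hence the homotopy is proper. ∎

*Proof of the Addendum.* We still have $(E_n)$, and hence $(C_n)$, for $n\le m$. In the proof of Theorem 3.1, condition $(E_{m+1})$ was used only in part (ii) of the proof of Lemma 3.2, with $n=m+1$. So it suffices to show that the thread $(s_i)$ considered there is trivial.

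Since $\pi_m(e(P),r)\to\pi_m(e(M),r)$ is injective, the class of the disk $\gamma$ comes from $\pi_{m+1}(e(M),r)$. Evaluating a homotopy that realizes this at large times, we see that each $s_j$ comes from $\pi_{m+1}(M_j,r(j))=\pi_{m+1}(Y_j,r(j))$.

Now $Y_j\subset M_j^{(m)}$. Given $i$, for large $j$ the homotopy of Lemma 3.3 with $d=m$ moves $Y_j$ into $P$ within $M_i$, keeping $r(j)$ fixed. Thus $s_i=p(s_j)$ is trivial. ∎
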